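\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{rmk}[nul]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPh}{\mathrm{BP}\langle h\rangle}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sp}{\Sigma^{\infty}_+}

\title{Wilson Spaces, Determinants, and Chromatic Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

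\begin{abstract}
By inverting the bottom cell $x$ of a Wilson space $W_h$, Chatham, Hahn, and Yuan obtain a Landweber exact $\mathbb{E}_\infty$-ring of chromatic height $h+1$ whose homotopy groups are even and free over $\Zp$. We give a short proof of their theorem. Both bounds on the height follow from one congruence, $x^p\equiv(-1)^hv_{h+1}x$ modulo $(p,v_1,\dots,v_h)$ in $\BP_*(W_h)$, which comes from a column operation on a determinant. Freeness follows from the same congruence by an induction over skeleta.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Snaith \cite{Snaith} showed that inverting the bottom cell of $\CP$ in its suspension spectrum produces complex $K$-theory. Chatham, Hahn, and Yuan \cite{CHY} found a version of this construction at every chromatic height.

\begin{cnstr}
Fix a prime $p$, and localize everything at $p$. For $h\ge0$, put
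\[\nu(h)=1+p+\dots+p^h,\qquad W_h=\Omega^\infty\Sigma^{2\nu(h)}\BPh .\]
Let $x$ generate $\pi_{2\nu(h)}(W_h)\cong\Zp$, and form the $\mathbb{E}_\infty$-ring
\[R_h=\Sp W_h[x^{-1}].\]
Then $R_0\simeq\KU$, and at $p=2$ we have $W_1\simeq\mathrm{BU}\langle6\rangle$.
\end{cnstr}

Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.13]{CHY}}]\label{thm:main}
For every prime $p$ and every $h\ge0$:
\begin{enumerate}
\item $R_h$ is complex orientable, and its homotopy groups are free $\Zp$-modules concentrated in even degrees.
\item $R_h$ is Landweber exact.
\item For $n\ge0$, we have $L_{K(n)}R_h=0$ if and only if $n>h+1$.
\end{enumerate}
\end{thm}

\subsection{A congruence for the bottom cell}
The proof rests on the following computation. We also write $x$ for the Hurewicz image of the bottom cell.

\begin{thm}\label{thm:congruence}
In the Pontryagin ring $\BP_*(W_h)$,
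\[x^p\equiv(-1)^h\,v_{h+1}\,x \pmod{(p,v_1,\dots,v_h)}.\]
\end{thm}

This explains both halves of (3). If $v_{h+1}$ is killed as well, then $x^p=0$, so inverting $x$ leaves nothing. If it is not killed, then no power of $x$ vanishes.

To prove the congruence, we write down a determinant $\Delta\in\BP^{2\nu(h)}((\CP)^{h+1})$. Modulo $(v_{h+1},v_{h+2},\dots)$, multiplying its first column by $p$ has the same effect as applying the $p$-series to that column. We carry this identity into the cohomology theory $\BP\otimes\Sp W_h$, where sums become products, and compare leading terms.

\subsection{Comparison with earlier work}
In \cite{CHY}, part (3) is assembled from three arguments.
\begin{itemize}
\item Vanishing above height $h+1$ is an inductive calculation in a Hopf ring \cite[\S8]{CHY}.
\item Nonvanishing at height $h+1$ goes through a Bockstein $\mathrm{K}(\Fp,h+1)\to W_h$ \cite[\S5]{CHY}. It uses the Morava $K$-theory of Eilenberg--Mac Lane spaces \cite{RW80}, along with results of Tamanoi \cite{Tamanoi} and Westerland \cite{Westerland}.
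\item Nonvanishing at lower heights uses Hahn's theorem on Bousfield classes of $H_\infty$-rings \cite{Hahn}.
\end{itemize}
Theorem~\ref{thm:congruence} replaces all three. Its images in Morava $K$-theory were known: see Theorem 8.3 and the proof of Corollary 5.13 in \cite{CHY}. Like \cite{CHY}, we start from Wilson's theorem that $W_h$ has even cells. Beyond that, we use only the standard facts about $\BP$ listed in Recollection~\ref{rec:BP}.

The determinant $\Delta$ is due to Strickland \cite[\S2]{Strickland}, who introduced it to describe the torsion in $\BPh^*(B(\Z/p)^{h+1})$ and identified it there with an iterated Bockstein. Testing an unstable operation on products of $\CP$, and comparing $p$-series on its source and target, is the idea behind the Ravenel--Wilson relation \cite{RW77}. Our contribution to (3) is to apply this idea to Strickland's class. We need none of the theorems of either paper.

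The arguments for complex orientability, evenness, and Landweber exactness in Section~\ref{sec:Snaith} are those of \cite[\S3]{CHY}. They are already short, and we include them for completeness.

\begin{rmk}\label{rmk:free}
Freeness needs a separate argument. In \cite[Corollary 3.9]{CHY} it is deduced from a theorem of Hopkins and Hunton \cite{HH} which, as quoted in \cite[Theorem 3.7]{CHY}, has freeness among its hypotheses. Moreover, that corollary allows any homotopy class to be inverted, whereas inverting $p$ times the Bott class in $\Sp\CP$ gives $\KU\otimes\mathbb{Q}$. We prove freeness directly, using that $x$ is not nilpotent modulo $p$. The last step, an exhaustion by finitely generated saturated submodules, follows the proof by Adams and Clarke \cite{AC} that $\KU_0\KU$ is free.
\end{rmk}

\subsection{Organization}
Section~\ref{sec:Wilson} states the results that we quote. Section~\ref{sec:Snaith} proves (2), and all of (1) except freeness. Section~\ref{sec:height} proves Theorem~\ref{thm:congruence} and deduces (3). Section~\ref{sec:free} proves freeness.

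\subsection{Conventions}
We fix $p$ and $h$, and abbreviate $W=W_h$, $R=R_h$, and $\nu=\nu(h)$. The $v_n$ are the Hazewinkel generators, with $v_0=p$. We set $I_n=(v_0,\dots,v_{n-1})$, so that $I_0=0$, and $\BPh=\BP/(v_{h+1},v_{h+2},\dots)$. Rescaling $x$ by a unit of $\Zp$ affects neither theorem, so we take $x$ to correspond to $1\in\pi_0\BPh$. Homology and cohomology are unreduced, and ring maps of spectra are homotopy ring maps. Numbered references to \cite{CHY} are to the arXiv version.

\section{Wilson spaces}\label{sec:Wilson}

\begin{thm}[Wilson \cite{Wilson1,Wilson2}]\label{thm:Wilson}
The groups $H_i(W;\Zp)$ are finitely generated and free, and they vanish for odd $i$.
\end{thm}

\begin{ntn}\label{ntn:M}
We write
\[M=\BP_*(W),\qquad N=M[x^{-1}]=\BP_*(R).\]
These are commutative $\BP_*$-algebras. By Theorem~\ref{thm:Wilson}, the Atiyah--Hirzebruch spectral sequence for $M$ collapses. Hence $M$ is a free $\BP_*$-module on even degree generators, finitely many in each degree. By the Hurewicz theorem we may take $x$ to be one of them. The ring $N$ is a sequential colimit of free $\BP_*$-modules, so it is flat over $\BP_*$, and in particular torsion-free.
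\end{ntn}

\begin{rec}\label{rec:BP}
We use three facts about $\BP$, valid for all $n\ge0$.
\begin{enumerate}
\item[(a)] The $p$-series satisfies $[p](t)\equiv v_nt^{p^n}$ modulo $(I_n,t^{p^n+1})$ \cite[\S A2.2]{Green}.
\item[(b)] In $\BP_*\BP$ we have $\eta_R(v_n)\equiv v_n$ modulo $I_n$ \cite[\S4.3]{Green}.
\item[(c)] A spectrum is $K(n)$-acyclic if and only if it is $v_n^{-1}\BP/I_n$-acyclic. This is due to Johnson and Wilson \cite{JW}; see \cite[Theorem 2.1]{Rav84}. For $n=0$, both conditions say that the spectrum is rationally trivial.
\end{enumerate}
\end{rec}

\section{Snaith constructions}\label{sec:Snaith}

\begin{prop}\label{prop:Landweber}
The ring $R$ is complex orientable, and $\pi_*R$ is a direct summand of $N$. In particular, $\pi_*R$ is concentrated in even degrees. For any ring map $\theta\colon\BP\to R$, the $\BP_*$-module $\pi_*R$ is Landweber exact.
\end{prop}

\begin{proof}
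The $(2\nu-2)$-fold suspension of the orientation class $t\in\BP^2(\CP)$ classifies a map $\Sigma^{2\nu-2}\CP\to W$, which restricts to $x$ on the bottom cell. Stabilizing, mapping to $R$, and multiplying by $x^{-1}$ gives a complex orientation. Since $R$ is $p$-local, it therefore receives a ring map from $\BP$.

Given any such map $\theta$, the composite
\[R\longrightarrow\BP\otimes R\xrightarrow{\theta\otimes1}R\otimes R\longrightarrow R\]
is the identity. Thus $\pi_*R$ is a summand of $N$ as a $\pi_*R$-module.

Put $w_n=\theta_*(v_n)$. By Recollection~\ref{rec:BP}(b), the image of $w_n$ in $N$ is congruent to $v_n$ modulo $I_nN$. Inductively, $(w_0,\dots,w_{n-1})N=I_nN$, and $w_n$ acts on $N/I_n$ as $v_n$ does. This action is injective because $N$ is flat. So $w_n$ also acts injectively on the summand $\pi_*R/(w_0,\dots,w_{n-1})$.
\end{proof}

\section{The chromatic height}\label{sec:height}

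In this section we prove Theorem~\ref{thm:congruence} and read off the height of $R$.

\subsection{An exponential operation}
Let $A=\BP\otimes\Sp W$. This is a homotopy commutative ring spectrum with $\pi_*A=M$, and it is complex oriented by the map $\BP\to A$.

\begin{cnstr}\label{cnstr:phi}
Let $Y$ be a space. The image in $\BPh^{2\nu}(Y)$ of a class $y\in\BP^{2\nu}(Y)$ is a map $Y\to W$. Define $\phi(y)\in A^0(Y)$ to be the composite
\[\Sp Y\longrightarrow\Sp W\longrightarrow A.\]
The operation $\phi$ is natural in $Y$, and $\phi(y)$ depends only on the image of $y$ in $\BPh^{2\nu}(Y)$. The multiplication on $\Sp W$ is induced by the addition on $W$, so
\[\phi(0)=1,\qquad\phi(y+y')=\phi(y)\phi(y').\]
\end{cnstr}

We evaluate $\phi$ on $X=(\CP)^{h+1}$. The groups $\BP^*(X)$, $\BPh^*(X)$, and $A^*(X)$ consist of graded power series in the orientation classes $t_0,\dots,t_h$, with coefficients in $\BP_*$, $\BPh_*$, and $M$ respectively. We write $O(d)$ for a series whose monomials all have total degree at least $d$ in the $t_i$. Since $\BP$ is connective, each $y\in\BP^{2d}(X)$ has the form
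\[y=\bar y+O(d+1),\]
where $\bar y$ is a homogeneous polynomial of degree $d$ over $\Zp$.

\begin{lem}\label{lem:leading}
For $y\in\BP^{2\nu}(X)$, we have $\phi(y)=1+x\bar y+O(\nu+1)$. If $t_i$ divides $y$, then $t_i$ divides $\phi(y)-1$.
\end{lem}

\begin{proof}
Working modulo $O(\nu+1)$ amounts to restricting to the $2\nu$-skeleton of $X$. There $y$ is pulled back from the wedge of the top cells, which has one copy of $S^{2\nu}$ for each monomial of degree $\nu$. If a monomial has coefficient $c$ in $\bar y$, then its sphere maps to $W$ by $cx$. This gives the formula.

Setting $t_i=0$ amounts to restricting to the product of the other factors of $X$. The second claim therefore follows from naturality and $\phi(0)=1$.
\end{proof}

\subsection{A determinant}

\begin{cnstr}[{after Strickland \cite[\S2]{Strickland}}]
The coefficients of $[p](t)-pt$ have positive degree, so they lie in $(v_1,v_2,\dots)$. Put $f_0(t)=t$, and choose $f_j(t)\in\BP^{2p^j}(\CP)$ for $1\le j\le h$ such that, coefficient by coefficient,
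\begin{equation}\label{eq:pseries}
[p](t)\equiv pf_0(t)+v_1f_1(t)+\dots+v_hf_h(t)\pmod{(v_{h+1},v_{h+2},\dots)}.
\end{equation}
For degree reasons, $f_j$ begins with a $\Zp$-multiple of $t^{p^j}$. Comparing the coefficients of $v_jt^{p^j}$ in \eqref{eq:pseries}, and using Recollection~\ref{rec:BP}(a), we find that $\bar f_j\equiv t^{p^j}$ modulo $p$. Define
\[\Delta=\det\bigl(f_j(t_i)\bigr)_{0\le i,j\le h}\in\BP^{2\nu}(X).\]
Modulo $p$, its leading term $\bar\Delta$ is the Moore determinant
\[D=\det\bigl(t_i^{p^j}\bigr)_{0\le i,j\le h}\in\Fp[t_0,\dots,t_h].\]
\end{cnstr}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Expand $\Delta$ along the column $j=0$:
\[\Delta=\sum_{i=0}^ht_iC_i,\]
where the cofactor $C_i\in\BP^{2\nu-2}(X)$ does not involve $t_i$. Let $\mu_i\colon X\to X$ be multiplication by $p$ on the $i$th factor, so that $\mu_i^*$ substitutes $[p](t_i)$ for $t_i$. Then
\[\sum_i\mu_i^*(t_iC_i)=\sum_i[p](t_i)\,C_i\]
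is the determinant obtained from $\Delta$ by replacing the column $j=0$ with $([p](t_i))_i$. By \eqref{eq:pseries} and a column operation, it has the same image in $\BPh^{2\nu}(X)$ as $p\Delta$. Applying $\phi$ gives
\begin{equation}\label{eq:key}
\phi(\Delta)^p=\prod_{i=0}^h\mu_i^*\,\phi(t_iC_i).
\end{equation}

Now reduce all coefficients to $M/I_{h+1}$, and compare the two sides modulo $O(p\nu+1)$. Since we are in characteristic $p$, Lemma~\ref{lem:leading} shows that the left side is
\[1+x^pD^p+O(p\nu+1).\]

For the right side, put $q=p^{h+1}$, and note that $q+\nu=p\nu+1$. Lemma~\ref{lem:leading} and Recollection~\ref{rec:BP}(a) give
\[\phi(t_iC_i)=1+x\,t_i\bar C_i+t_i\cdot O(\nu),\qquad[p](t_i)=v_{h+1}t_i^q+O(q+1).\]
Substituting the second formula into the first yields
\[\mu_i^*\,\phi(t_iC_i)=1+v_{h+1}x\,t_i^q\bar C_i+O(p\nu+1).\]
Each $t_i^q\bar C_i$ has degree $p\nu$, so the right side of \eqref{eq:key} is
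\[1+v_{h+1}x\sum_it_i^q\bar C_i+O(p\nu+1).\]
The sum here is the determinant whose $i$th row is $(t_i^{p^{h+1}},t_i^p,\dots,t_i^{p^h})$. Moving the first column to the end shows that it equals $(-1)^hD^p$. Therefore
\[x^pD^p=(-1)^hv_{h+1}x\,D^p.\]
The monomial $t_0^pt_1^{p^2}\cdots t_h^{p^{h+1}}$ has coefficient $1$ in $D^p$, and comparing its coefficients finishes the proof.
\end{proof}

\subsection{The $K(n)$-localizations of $R$}

\begin{cor}\label{cor:nilpotent}
The class $x$ is nilpotent in $M/I_n$ if and only if $n>h+1$.
\end{cor}

\begin{proof}
If $n>h+1$, then $v_{h+1}\in I_n$, so $x^p=0$ in $M/I_n$ by Theorem~\ref{thm:congruence}. If $n\le h+1$, pass to the quotient $M/I_{h+1}$. There
\[x^{1+j(p-1)}=\pm v_{h+1}^j\,x\qquad\text{for all }j\ge0.\]
These classes are nonzero, because $x$ belongs to a basis of $M/I_{h+1}$ over the polynomial ring $\Fp[v_{h+1},v_{h+2},\dots]$.
\end{proof}

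\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Since $M$ is free over $\BP_*$, we have
\[(v_n^{-1}\BP/I_n)_*(R)\cong(M/I_n)[v_n^{-1},x^{-1}].\]
This vanishes exactly when $v_nx$ is nilpotent in $M/I_n$. As $v_n$ acts injectively on $M/I_n$, that happens exactly when $x$ is nilpotent. Now apply Corollary~\ref{cor:nilpotent} and Recollection~\ref{rec:BP}(c).
\end{proof}

\section{Freeness of the homotopy groups}\label{sec:free}

By Proposition~\ref{prop:Landweber}, the following statement completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:free}
Each homogeneous component $N_d$ of $N$ is a free $\Zp$-module. Hence so is its summand $\pi_dR$.
\end{prop}

The point is to bound how much more divisible by $p$ an element of $M$ can become when $x$ is inverted. Let $F_r\subset M$ be the image of the $\BP$-homology of the $2r$-skeleton of $W$. Then $F_{-1}=0$ and $F_0=\BP_*\cdot1$, and there is a natural isomorphism
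\[F_r/F_{r-1}\cong\BP_*\otimes H_{2r}(W;\Zp).\]
Each $M/F_r$ is free over $\BP_*$. Below, tensor products are over $\BP_*$.

\begin{lem}\label{lem:bound}
For each $r\ge-1$ there is an integer $c_r\ge0$ with the following property. If $k\ge0$ and the image of $m\in F_r$ lies in $p^{k+c_r}N$, then $m\in p^kF_r$.
\end{lem}

\begin{proof}
We begin with two observations, valid for every $\ell\ge1$.

First, $\BP_*/p^\ell\to N/p^\ell$ is injective. Indeed, no power of $x$ vanishes in $M/p$, by Corollary~\ref{cor:nilpotent}, and $M/p$ is free over the domain $\BP_*/p$. This settles the case $\ell=1$. The general case follows by induction, because $N$ is torsion-free.

Second, let $\lambda\colon W\to W$ be multiplication by $p$. The infinite loop map $(\mathrm{id},\lambda)\colon W\to W\times W$ induces a ring map
\[\psi\colon M\longrightarrow M\otimes M,\qquad\psi(x)=x\otimes1+p(1\otimes x).\]
In $(N/p^\ell)\otimes M$, the class $\psi(x)$ is a unit plus a nilpotent, and so is a unit. Hence the composite $M\xrightarrow{\psi}M\otimes M\to(N/p^\ell)\otimes M$ factors through $N/p^\ell$.

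Now we induct on $r$, starting from $c_{-1}=0$. The map $\lambda$ is a rational equivalence, so the cokernel of $\lambda_*$ on the finitely generated free module $H_{2r}(W;\Zp)$ is killed by some $p^e$ with $e\ge1$. Put $c_r=c_{r-1}+e$ and $\ell=k+c_r$, and suppose that $m\in F_r$ maps into $p^\ell N$.

By cellular approximation, $\psi(m)\in\sum_{i+j=r}F_i\otimes F_j$. Modulo $M\otimes F_{r-1}$ only the term in $F_0\otimes F_r$ remains, and projecting to the second copy of $W$ identifies it:
\[\psi(m)\equiv1\otimes\lambda_*m\pmod{M\otimes F_{r-1}}.\]
By the second observation, $1\otimes\lambda_*m$ vanishes in $(N/p^\ell)\otimes(M/F_{r-1})$. By the first observation, $\lambda_*m$ is then divisible by $p^\ell$ in the free module $M/F_{r-1}$, and hence in its summand $F_r/F_{r-1}$.

On that summand $p^e\lambda_*^{-1}$ is defined integrally, so $m$ is divisible by $p^{\ell-e}$ there. Write
\[m=m'+p^{k+c_{r-1}}m'',\qquad m'\in F_{r-1},\quad m''\in F_r.\]
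Then $m'$ maps into $p^{k+c_{r-1}}N$. By induction $m'\in p^kF_{r-1}$, and so $m\in p^kF_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The group $N_d$ is the increasing union of the finitely generated submodules $L_j=x^{-j}M_{d+2j\nu}$, for $j\ge0$. Let $L_j'$ consist of the $y\in N_d$ such that $p^ky\in L_j$ for some $k$.

Fix $j$, and choose $r$ with $M_{d+2j\nu}\subset F_r$. If $y\in L_j'$, then $p^{k+c_r}y=x^{-j}m$ for some $k\ge0$ and some $m\in M_{d+2j\nu}$. Lemma~\ref{lem:bound} says that $m$ is divisible by $p^k$ in $M$, and since $N$ is torsion-free it follows that $p^{c_r}y\in L_j$. Multiplication by $p^{c_r}$ thus embeds $L_j'$ in $L_j$, so $L_j'$ is finitely generated.

Consequently $L_0'$ and all of the quotients $L_{j+1}'/L_j'$ are finitely generated and torsion-free, hence free. A basis of $L_j'$ therefore extends to one of $L_{j+1}'$, and the union of these bases is a basis of $N_d$.
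\end{proof}

\end{document}
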